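\documentclass[11pt,reqno]{amsart}

\allowdisplaybreaks
\usepackage{times}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\BR}{\mathbb{R}}
\newcommand{\BC}{\mathbb{C}}
\newcommand{\BZ}{\mathbb{Z}}
\newcommand{\SU}{\operatorname{SU}}
\newcommand{\SO}{\operatorname{SO}}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\Area}{\operatorname{Area}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\Span}{\operatorname{span}}
\newcommand{\sech}{\operatorname{sech}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fk}{\mathfrak{k}}
\newcommand{\fsu}{\mathfrak{su}}
\newcommand{\p}{\partial}
\newcommand{\eps}{\varepsilon}
\newcommand{\wt}{\widetilde}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
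\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\newtheorem{example}{Example}[section]
\numberwithin{equation}{section}

\begin{document}

\title[Singularities of Harmonic Maps into Homogeneous Spaces]{Codimension Three Singularities of Harmonic Maps into Lie Groups and Homogeneous Spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Stable stationary harmonic maps into a compact Lie group with bi-invariant metric are smooth away from a set of codimension four. We show that this fails for left-invariant metrics, even for minimizers. Every compact Lie group whose semisimple part has dimension greater than six carries an open set of left-invariant metrics for which some smooth map from $S^{2}$ has no smooth harmonic extension to the three-ball. In particular, minimizing maps into these groups can have singular sets of codimension three. The same is true for homogeneous spaces of arbitrarily high connectivity. For stable stationary maps we find codimension three singularities in every compact Lie group with nonabelian Lie algebra, starting from an explicit example in a Berger sphere of positive curvature.
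\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}
By the theorem of Schoen and Uhlenbeck \cite{SU82}, the singular set of a minimizing harmonic map into a compact manifold $N$ has codimension at least three. If $\pi_{2}(N) \neq 0$, this cannot be improved, since an essential map $S^{2} \to N$ has no continuous extension to the ball. If $\pi_{2}(N) = 0$, topology does not force such singularities, and one would like to know which targets actually exclude them. Lie groups, which always have $\pi_{2} = 0$, and homogeneous spaces have been the main candidates since the beginning of the subject.

There are many positive results. Schoen and Uhlenbeck \cite{SU84} obtained codimension four for the round $S^{3}$ and further bounds for higher-dimensional spheres. Xin \cite{Xin89} and Okayasu \cite{Oka94} treated other homogeneous targets. Hong and Wang \cite{HW99}, Hsu \cite{Hsu05}, and Lin and Wang \cite{LW06} extended the theory to stable stationary maps, and Li \cite{Li26} recently found the optimal bound for every round sphere of dimension at least three. For Lie groups with bi-invariant metrics, Krantz proved codimension four regularity for most simple groups in \cite{Kra26a} and for all compact groups in \cite{Kra26b}. It follows that every smooth map from $S^{2}$ to such a group is the boundary value of a smooth minimizing harmonic map on $B^{3}$.

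Each of these theorems concerns a special invariant metric. They leave open whether codimension four regularity holds for every left-invariant metric on a compact Lie group, or more generally for every compact homogeneous space with $\pi_{2} = 0$. We show that it does not.

\begin{theorem}\label{mainthm}
Let $G$ be a compact Lie group whose Lie algebra satisfies $\dim[\fg,\fg] > 6$. There are a left-invariant metric $g$ on $G$ and a smooth null-homotopic map $\phi : S^{2} \to G$ with the following properties.
\begin{enumerate}
\item[(i)] No smooth harmonic map $\overline{B}{}^{3} \to (G,g)$ has boundary value $\phi$.
\item[(ii)] Every minimizing harmonic map $B^{3} \to (G,g)$ with boundary value $\phi$ has a singular point.
\item[(iii)] For each $m \geq 3$, there is a minimizing harmonic map $B^{m} \to (G,g)$ whose singular set has Hausdorff dimension $m - 3$.
\end{enumerate}
These properties persist if $g$ is replaced by any smooth metric $g'$ with $\frac{1}{2}g \leq g' \leq 2g$, and $\phi$ by any smooth map sufficiently close to it in $W^{1,2}$.
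\end{theorem}

\begin{remark}
The hypothesis holds for every compact simple Lie group other than $\SU(2)$ and $\SO(3)$. The smallest example is $\SU(3)$. Since the conclusion is open in $\phi$, the singularities cannot be avoided by choosing generic boundary data.
\end{remark}

The vanishing of further homotopy groups does not help.

\begin{theorem}\label{homogeneousthm}
For every $k$, there is a compact $k$-connected homogeneous Riemannian manifold for which all the conclusions of Theorem \ref{mainthm} hold.
\end{theorem}

Thus the bound of \cite{SU82} is sharp among homogeneous targets of any prescribed connectivity. For stable stationary maps, the class considered in \cite{Kra26a,Kra26b}, we can treat all compact groups, and the basic example is explicit. Let $g_{\eps}$ be the Berger metric on $S^{3} \subseteq \BC^{2}$, obtained from the round metric by multiplying the lengths of the Hopf fibers by $\eps$. It is left-invariant on $S^{3} = \SU(2)$ and has positive sectional curvature for $0 < \eps \leq 1$.

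\begin{theorem}\label{bergerthm}
For all sufficiently small $\eps > 0$, the map
\begin{align}
\BR^{3} \to (S^{3},g_{\eps}) : x \mapsto \frac{(x_{1} + ix_{2},\ \eps x_{3})}{\sqrt{x_{1}^{2} + x_{2}^{2} + \eps^{2}x_{3}^{2}}} \label{bergermap}
\end{align}
is a stable stationary harmonic map. Moreover, every compact Lie group with nonabelian Lie algebra has a left-invariant metric that admits, for each $m \geq 3$, a stable stationary harmonic map from $\BR^{m}$ with singular set $\{0\} \times \BR^{m - 3}$.
\end{theorem}

\begin{remark}
Left-invariant metrics on a torus are flat. So for stable stationary maps, codimension four regularity holds for all left-invariant metrics on $G$ if and only if $\fg$ is abelian. For minimizers, we do not settle the two remaining cases $[\fg,\fg] = \fsu(2)$ and $[\fg,\fg] = \fsu(2) \oplus \fsu(2)$. In particular, we do not claim that \eqref{bergermap} is minimizing.
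\end{remark}

Some singularities that are not required by the boundary data were known before. Hardt and Lin \cite{HL86} found degree zero maps $S^{2} \to S^{2}$ whose minimizing extensions are singular, but there the individual singular points carry nonzero degree. Null-homotopic minimizing tangent maps into symmetric spaces occur in dimension seven for spheres \cite{JK83,SU84}, and Gianocca, Guerra, and Ziener \cite{GGZ26} recently found them in dimension four for $\mathbb{CP}^{n}$. Theorem \ref{mainthm} produces null-homotopic minimizing tangent maps in dimension three, the lowest possible. We know of no earlier example of this kind with a homogeneous target.

We now outline the proof of Theorem \ref{mainthm}. On a general manifold one can imitate a nontrivial $\pi_{2}$ by inserting a long neck $S^{2} \times [-L,L]$. A homogeneous metric has no room for a neck, so we distinguish tangent planes rather than regions. We choose two three-dimensional subgroups of $G$ that share a circle. The circle bounds a disk in each of them, and the two disks form the sphere $\phi$. We then choose the metric so that closed surfaces of area comparable to that of $\phi$ are forced, modulo the circle action, to be almost tangent to the cosets of one subgroup or the other. It follows that a certain left-invariant two-form $\omega$, which is not closed, has almost integer periods on all such surfaces. Its period on $\phi$ is a nonzero integer, and this integer takes the place of the topological degree in \cite{BCL86}. On the other hand, a smooth harmonic extension of $\phi$ would have its scale-invariant energy bounded, at all points and scales, by a universal multiple of the energy of $\phi$. We can then repeatedly cut a cube in two along slices of controlled area, always keeping a piece with nonzero period. The pieces shrink to a point, where the extension cannot be smooth.

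The use of Lie brackets to constrain surfaces tangent to a distribution is familiar from Carnot--Carath\'eodory geometry; see Gromov \cite{Gro96}. Our energy bound comes from the stress-energy identity, used as in \cite{Pri83,KW84}. Theorem \ref{bergerthm} has a separate proof, based on the comparison between the second variations of energy and area studied by Ejiri and Micallef \cite{EM08}.

\section{Preliminaries and Notation}
Throughout, $(N,g)$ is a closed Riemannian manifold, $B^{m}$ is the open Euclidean unit ball, and $S^{2} = \p B^{3}$ has the round metric. For a map $u$ into $N$ we write
\begin{align}
E[u;U] = \frac{1}{2}\int_{U}|\nabla u|^{2},
\end{align}
and we omit $U$ when it is the whole domain. For a Lipschitz map $\psi$ from a surface, area is counted with multiplicity, and $\Area(\psi) \leq E[\psi]$.

\begin{definition}
A weakly harmonic map is \emph{stationary} if its stress-energy tensor
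\begin{align}
\mathcal{S}_{ij} = |\nabla u|^{2}\delta_{ij} - 2g(\p_{i}u,\p_{j}u) \label{stress}
\end{align}
is weakly divergence-free. It is \emph{stable} if the second variation $I^{u}(X)$ of the energy is nonnegative for every compactly supported vector field $X$ along $u$. It is \emph{minimizing} if it has least energy among $W^{1,2}$ maps with the same boundary value.
\end{definition}

Smooth harmonic maps are stationary. If $u(x)$ is minimizing, or stable and stationary, then by Fubini's theorem so is the map $(x,y) \mapsto u(x)$ with extra Euclidean variables $y$. We will use the following two results.

\begin{theorem}[\cite{SU82,SU83}]\label{SUthm}
Every smooth map $\phi : S^{2} \to N$ is the boundary value of a minimizing harmonic map $B^{3} \to N$. Every such minimizer is smooth on $\overline{B}{}^{3}$ away from a finite set of interior points.
\end{theorem}

\begin{proposition}[{\cite{SU84,Har97}; see \cite[Section 2.2]{GGZ26}}]\label{coneprop}
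Let $\phi : S^{2} \to N$ be a smooth harmonic map, and let $\wt\phi(x) = \phi(x/|x|)$ be its cone map, which is weakly harmonic on $\BR^{3}$. Then $\wt\phi$ is stationary if and only if $\int_{S^{2}}|\nabla\phi|^{2}x = 0$. It is stable if and only if
\begin{align}
I^{\phi}(X) + \frac{1}{4}\int_{S^{2}}|X|^{2} \geq 0 \quad \text{for all } X \in \Gamma(\phi^{*}TN). \label{conestab}
\end{align}
\end{proposition}

By an \emph{integral cycle} we mean a two-dimensional integer rectifiable current with finite mass and zero boundary. It has the form $S(\sigma) = \int\sigma(\tau)\,d\mu$, where $\mu$ is its mass measure and $\tau$ is a unit simple bivector. A Lipschitz map $\psi : S^{2} \to N$ defines an integral cycle of mass at most $\Area(\psi)$, and smooth maps push integral cycles forward to integral cycles. We need two facts from the theory of Federer and Fleming \cite{FF60}; see \cite[4.2.17 and 4.4.1]{Fed69}.
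\begin{itemize}
\item In a closed manifold, a sequence of integral cycles with bounded mass has a subsequence converging weakly to an integral cycle. Mass is lower semicontinuous under this convergence.
\item If $\Omega$ is a closed two-form representing an integral cohomology class, then $S(\Omega) \in \BZ$ for every integral cycle $S$.
\end{itemize}

\section{Two Subalgebras Sharing a Circle}
The only Lie theory we need is the following lemma. Its first case uses two of the principal three-dimensional subalgebras of Kostant \cite{Kos59}.

\begin{lemma}\label{algebralemma}
Let $\fg$ be the Lie algebra of a compact Lie group, and suppose that $\dim[\fg,\fg] > 6$. There are linearly independent elements $Z,X_{1},Y_{1},X_{2},Y_{2} \in \fg$, spanning a subspace $W$, such that
\begin{align}
[Z,X_{j}] = 2Y_{j}, \qquad [Y_{j},Z] = 2X_{j}, \qquad [X_{j},Y_{j}] = 2Z \qquad (j = 1,2), \label{su2relations}
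\end{align}
and such that
\begin{align}
[X_{1},X_{2}] \text{ and } [X_{1},Y_{2}] \text{ are linearly independent modulo } W. \label{levicondition}
\end{align}
\end{lemma}
\begin{proof}
Either $\fg$ has a simple ideal of rank at least two, or it contains $\fsu(2)^{\oplus 3}$. It is enough to treat these two algebras.

Suppose first that $\fg$ is simple of rank $\ell \geq 2$. Let $\dagger$ be the conjugate-linear anti-automorphism of $\fg^{\BC}$ that equals $-1$ on $\fg$. Choose simple roots $\alpha_{1},\ldots,\alpha_{\ell}$, with coroots $h_{a}$ and root vectors $e_{a}$ normalized so that $[e_{a},e_{b}^{\dagger}] = \delta_{ab}h_{a}$. The sum of the positive coroots is an element $H = \sum r_{a}h_{a}$ with $r_{a} > 0$ and $\alpha_{a}(H) = 2$ for every $a$. Set
\begin{align}
E_{1} = \sqrt{r_{1}}\,e_{1} + \sum_{a \geq 2}\sqrt{r_{a}}\,e_{a}, \qquad E_{2} = -\sqrt{r_{1}}\,e_{1} + \sum_{a \geq 2}\sqrt{r_{a}}\,e_{a}.
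\end{align}
Then $[H,E_{j}] = 2E_{j}$ and $[E_{j},E_{j}^{\dagger}] = H$. The elements
\begin{align}
Z = iH, \qquad X_{j} = E_{j} - E_{j}^{\dagger}, \qquad Y_{j} = i(E_{j} + E_{j}^{\dagger})
\end{align}
therefore lie in $\fg$ and satisfy \eqref{su2relations}. They are linearly independent because $E_{1}$ and $E_{2}$ are independent over $\BC$. Since the Dynkin diagram is connected,
\begin{align}
[E_{1},E_{2}] = 2\sum_{a \geq 2}\sqrt{r_{1}r_{a}}\,[e_{1},e_{a}] \neq 0.
\end{align}
For real $s$ and $t$, the component of $[X_{1},sX_{2} + tY_{2}]$ in the $4$-eigenspace of $\ad(H)$ is $(s + it)[E_{1},E_{2}]$. The space $W$ lies in the sum of the eigenspaces for $0$ and $\pm 2$, so \eqref{levicondition} follows.

For $\fsu(2)^{\oplus 3}$, identify $\fsu(2)$ with the imaginary quaternions and take
\begin{gather}
Z = (\mathbf{i},\mathbf{i},\mathbf{i}), \qquad X_{1} = (\mathbf{j},\mathbf{j},\mathbf{j}), \qquad Y_{1} = (\mathbf{k},\mathbf{k},\mathbf{k}), \\
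X_{2} = (\mathbf{j},\mathbf{k},-\mathbf{j}), \qquad Y_{2} = (\mathbf{k},-\mathbf{j},-\mathbf{k}).
\end{gather}
These are independent and satisfy \eqref{su2relations}. The brackets $[X_{1},X_{2}] = (0,2\mathbf{i},0)$ and $[X_{1},Y_{2}] = (2\mathbf{i},0,-2\mathbf{i})$, together with $Z$, form a basis of $(\BR\mathbf{i})^{3}$. This gives \eqref{levicondition}.
\end{proof}

Let $G$ be a compact Lie group with Lie algebra $\fg$, and view $\SU(2)$ as the unit quaternions. By \eqref{su2relations}, there are homomorphisms $\rho_{1},\rho_{2} : \SU(2) \to G$ whose differentials send $\mathbf{i},\mathbf{j},\mathbf{k}$ to $Z,X_{j},Y_{j}$. They agree on the circle $\{e^{\mathbf{i}s}\}$, which both map onto
\begin{align}
T = \{\exp(sZ) : s \in \BR\}.
\end{align}
The least period of $\exp(sZ)$ is $2\pi/n$, where $n$ is $1$ or $2$.

\begin{example}
For $G = \SU(3)$, the images of $\rho_{1}$ and $\rho_{2}$ are two conjugate copies of $\SO(3)$, and $T$ consists of the matrices $\operatorname{diag}(e^{is},1,e^{-is})$.
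\end{example}

\section{Constructing the Metrics and the Boundary Map}\label{constructionsection}
We will prove Theorems \ref{mainthm} and \ref{homogeneousthm} together. Let $G$ be a compact Lie group with $\dim[\fg,\fg] > 6$, acting freely on the right on a closed manifold $N$, and fix a $G$-invariant metric $g_{0}$ on $N$. The main example is $N = G$ with a bi-invariant metric.

We identify each element of $\fg$ with the vector field it generates on $N$. This identification preserves brackets, and it turns $W$ into a rank five subbundle of $TN$. Let $W^{\perp}$ be its orthogonal complement with respect to $g_{0}$. Let $Z^{*},X_{j}^{*},Y_{j}^{*}$ be the one-forms that vanish on $W^{\perp}$ and are dual to $Z,X_{j},Y_{j}$.

\begin{definition}
For $0 < \delta \leq 1 \leq \lambda$, let $g_{\delta,\lambda}$ be the metric on $N$ given by
\begin{align}
g_{\delta,\lambda} = \delta^{2}\big((Z^{*})^{2} + (X_{1}^{*})^{2}\big) + (Y_{1}^{*})^{2} + \delta\big((X_{2}^{*})^{2} + (Y_{2}^{*})^{2}\big) + \lambda^{2}g_{0}|_{W^{\perp}}, \label{metric}
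\end{align}
where the last term is extended by zero on $W$.
\end{definition}

Every isometry of $g_{0}$ that commutes with $G$ is an isometry of $g_{\delta,\lambda}$. In particular, $g_{\delta,\lambda}$ is left-invariant in the main example. The weights are chosen so that $X_{1} \wedge Y_{1}$ and $X_{2} \wedge Y_{2}$ both have norm $\delta$, while $Y_{1} \wedge X_{2}$ and $Y_{1} \wedge Y_{2}$ have the much larger norm $\delta^{1/2}$. The remaining mixed bivectors $X_{1} \wedge X_{2}$ and $X_{1} \wedge Y_{2}$ are small, but they will be controlled by \eqref{levicondition}.

Next, consider the circle bundle $\Pi : N \to \overline{N} = N/T$. By \eqref{su2relations}, the action of $T$ fixes $Z$ and rotates each pair $X_{j},Y_{j}$. It also preserves $W^{\perp}$. This has three consequences.

First, $X_{j} \wedge Y_{j}$ descends to a bivector field $\xi_{j}$ on $\overline{N}$, which spans a plane field $P_{j}$. We have $P_{1} \cap P_{2} = 0$. Each $P_{j}$ is involutive, because $\Span\{Z,X_{j},Y_{j}\}$ is a subalgebra.

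Second, $Z^{*}$ is a connection form for $\Pi$. Hence $-\frac{n}{2\pi}dZ^{*}$ descends to a closed two-form $\Omega$ on $\overline{N}$, which represents an integral class.

Third, the two-form
\begin{align}
\omega = \frac{n}{\pi}X_{1}^{*} \wedge Y_{1}^{*}
\end{align}
descends to $\overline{N}$, where we denote it by the same letter. Since $dZ^{*}(X_{1},Y_{1}) = -Z^{*}([X_{1},Y_{1}]) = -2$, we have
\begin{align}
\omega(\xi_{1}) = \Omega(\xi_{1}), \qquad \omega(\xi_{2}) = 0. \label{omegavalues}
\end{align}

\begin{lemma}\label{boundarylemma}
There is a constant $C_{0} > 0$ with the following property. For every $0 < \delta \leq 1$, there is a smooth null-homotopic map $\phi_{\delta} : S^{2} \to N$ such that
\begin{align}
\int_{S^{2}}\phi_{\delta}^{*}\omega = -n \qquad \text{and} \qquad E[\phi_{\delta}] \leq 2C_{0}\delta,
\end{align}
where the energy is measured in $g_{\delta,\lambda}$ for any $\lambda \geq 1$.
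\end{lemma}
\begin{proof}
Let $\chi : \BR \to \BR$ be smooth, zero on $[-\frac{1}{2},\frac{1}{2}]$, and positive elsewhere. Fix $o \in N$, and define
\begin{align}
q(x) = \frac{x_{1} + x_{2}\mathbf{i} + \chi(x_{3})\mathbf{j}}{|x_{1} + x_{2}\mathbf{i} + \chi(x_{3})\mathbf{j}|}, \qquad \psi(x) = \begin{cases} o \cdot \rho_{1}(q(x)) & \text{if } x_{3} \geq 0, \\ o \cdot \rho_{2}(q(x)) & \text{if } x_{3} \leq 0. \end{cases}
\end{align}
The two formulas agree when $|x_{3}| \leq \frac{1}{2}$, so $\psi : S^{2} \to N$ is smooth. It takes values in one orbit of $G$, so it is null-homotopic.

By \eqref{omegavalues}, $\psi^{*}\omega$ vanishes on the lower hemisphere and equals $-\frac{n}{2\pi}\psi^{*}dZ^{*}$ on the upper hemisphere. Along the equator, $\psi$ is the loop $s \mapsto o \cdot \exp(sZ)$ with $0 \leq s \leq 2\pi$. Stokes' theorem gives $\int\psi^{*}\omega = -n$.

The bivectors $Z \wedge X_{j}$, $Z \wedge Y_{j}$, and $X_{j} \wedge Y_{j}$ have norm at most $\delta$ in $g_{\delta,\lambda}$. Hence $\Area(\psi) \leq C_{0}\delta$, where $C_{0}$ is the area of $\psi$ in $g_{1,1}$. The tensor $\psi^{*}g_{\delta,\lambda}$ does not depend on $\lambda$. Adding to it a small multiple of the round metric, we obtain a smooth metric $\gamma \geq \psi^{*}g_{\delta,\lambda}$ on $S^{2}$ with area at most $2C_{0}\delta$. By uniformization, there is an orientation-preserving conformal diffeomorphism $F$ from the round sphere to $(S^{2},\gamma)$. Set $\phi_{\delta} = \psi \circ F$. Then $E[\phi_{\delta}] \leq E[F] = \Area(\gamma) \leq 2C_{0}\delta$, and the integral of $\omega$ is unchanged.
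\end{proof}

\section{Quantizing the Periods}
Although $\omega$ is not closed, it behaves like an integral cohomology class on cycles whose mass is comparable to the energy of $\phi_{\delta}$.

\begin{proposition}\label{quantprop}
For every $\Lambda > 0$, there are $\delta \in (0,1]$ and $\lambda_{0} \geq 1$ with the following property. If $\lambda \geq \lambda_{0}$ and $S$ is an integral cycle in $N$ whose mass in $g_{\delta,\lambda}$ is at most $\Lambda\delta$, then
\begin{align}
\dist(S(\omega),\BZ) < \frac{1}{4}.
\end{align}
\end{proposition}
\begin{proof}
Suppose that the statement fails for some $\Lambda$. Then, for each $\delta$, there are $\lambda_{k} \to \infty$ and integral cycles $S^{k}$ with mass at most $\Lambda\delta$ in $g_{\delta,\lambda_{k}}$ and $\dist(S^{k}(\omega),\BZ) \geq \frac{1}{4}$. We will take two limits. Constants $C$ below do not depend on $\delta$.

\emph{Step 1: the limit $\lambda \to \infty$.} Fix $\delta$. Since $g_{\delta,\lambda} \geq g_{\delta,1}$, a subsequence of the $S^{k}$ converges to an integral cycle $S_{\delta}$. Write $S_{\delta}(\sigma) = \int\sigma(\tau)\,d\mu$ with respect to the metric $g_{\delta,1}$. Then
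\begin{align}
\mu(N) \leq \Lambda\delta, \qquad \dist(S_{\delta}(\omega),\BZ) \geq \frac{1}{4}.
\end{align}

Let $\theta$ be a smooth one-form that vanishes on $W$, and let $\eta$ be any smooth one-form. The norm of $\theta \wedge \eta$ in $g_{\delta,\lambda}$ tends uniformly to zero as $\lambda \to \infty$. Hence $S_{\delta}(\theta \wedge \eta) = 0$, and it follows that $\tau \in \Lambda^{2}W$ almost everywhere. We may therefore write
\begin{align}
\tau = Z \wedge w + a_{1}X_{1} \wedge Y_{1} + a_{2}X_{2} \wedge Y_{2} + X_{1} \wedge U + Y_{1} \wedge U', \label{taudecomp}
\end{align}
where $w \in \Span\{X_{1},Y_{1},X_{2},Y_{2}\}$ and $U,U' \in \Span\{X_{2},Y_{2}\}$. We measure $U$ and $U'$ in the norm for which $X_{2},Y_{2}$ are orthonormal. The terms in \eqref{taudecomp} are orthogonal and $\tau$ is a unit bivector, so
\begin{align}
|a_{1}|,|a_{2}| \leq \delta^{-1}, \qquad |U'| \leq \delta^{-1/2}. \label{coefficientbounds}
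\end{align}

To bound $U$, we use that $S_{\delta}$ is a cycle. For $\theta$ as above and any smooth function $f$,
\begin{align}
S_{\delta}(f\,d\theta) = S_{\delta}(d(f\theta)) - S_{\delta}(df \wedge \theta) = 0.
\end{align}
Thus $d\theta(\tau) = 0$ almost everywhere. For $A,A' \in W \subseteq \fg$ we have $d\theta(A,A') = -\theta([A,A'])$, and the brackets in \eqref{su2relations} lie in $W$. Letting $\theta$ run through finitely many forms that span the annihilator of $W$ at every point, we conclude that
\begin{align}
[X_{1},U] + [Y_{1},U'] \in W
\end{align}
almost everywhere. Here the brackets are taken in $\fg$ at each point. By \eqref{levicondition}, this gives $|U| \leq C|U'|$. Together with \eqref{coefficientbounds} and the bound on $\mu(N)$, we obtain
\begin{align}
\int(|a_{1}| + |a_{2}|)\,d\mu \leq 2\Lambda, \qquad \int(|U| + |U'|)\,d\mu \leq C\Lambda\delta^{1/2}. \label{integralbounds}
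\end{align}

\emph{Step 2: the limit $\delta \to 0$.} Fix a metric on $\overline{N}$, and consider the integral cycles $\Pi_{*}S_{\delta}$. The term $Z \wedge w$ is killed by the projection. So by \eqref{integralbounds}, every smooth two-form $\sigma$ on $\overline{N}$ satisfies
\begin{align}
\left|\Pi_{*}S_{\delta}(\sigma) - \int\sum_{j = 1}^{2}a_{j}\,\big(\sigma(\xi_{j}) \circ \Pi\big)\,d\mu\right| \leq C\Lambda\delta^{1/2}\sup|\sigma|. \label{projectedestimate}
\end{align}
In particular, these cycles have mass at most $C\Lambda$. Along a sequence $\delta \to 0$, they converge to an integral cycle $\Gamma$ in $\overline{N}$ with
\begin{align}
\dist(\Gamma(\omega),\BZ) \geq \frac{1}{4}. \label{notinteger}
\end{align}
By \eqref{projectedestimate}, $\Gamma(\sigma) = 0$ whenever $\sigma(\xi_{1})$ and $\sigma(\xi_{2})$ vanish identically. Hence the tangent bivector of $\Gamma$ lies in $\Span\{\xi_{1},\xi_{2}\}$ almost everywhere. It is simple and $\xi_{1} \wedge \xi_{2} \neq 0$, so at almost every point it is a multiple of $\xi_{1}$ or a multiple of $\xi_{2}$. Restricting $\Gamma$ to the two corresponding Borel sets, we can write
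\begin{align}
\Gamma = \Gamma_{1} + \Gamma_{2},
\end{align}
where $\Gamma_{j}$ is an integer rectifiable current tangent to $P_{j}$.

\emph{Step 3: $\Gamma_{1}$ is a cycle.} Since $P_{1} \cap P_{2} = 0$, any smooth one-form on $\overline{N}$ can be written as $\eta = \eta_{1} + \eta_{2}$, where $\eta_{1}$ vanishes on $P_{2}$ and $\eta_{2}$ vanishes on $P_{1}$. Both plane fields are involutive, so $d\eta_{1}(\xi_{2}) = 0$ and $d\eta_{2}(\xi_{1}) = 0$. Therefore,
\begin{align}
\Gamma_{1}(d\eta) = \Gamma_{1}(d\eta_{1}) = \Gamma(d\eta_{1}) = 0.
\end{align}
Thus $\Gamma_{1}$ is an integral cycle. By \eqref{omegavalues},
\begin{align}
\Gamma(\omega) = \Gamma_{1}(\omega) = \Gamma_{1}(\Omega) \in \BZ,
\end{align}
which contradicts \eqref{notinteger}.
\end{proof}

\section{An Obstruction to Smooth Harmonic Extension}
In this section $(N,g)$ is any closed Riemannian manifold. It is essential that the constants below do not depend on $g$.

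\begin{lemma}\label{morreylemma}
Let $u : \overline{B}{}^{3} \to N$ be a smooth harmonic map with boundary value $\phi$. Extend it to a Lipschitz map $v : \BR^{3} \to N$ by setting $v(x) = \phi(x/|x|)$ for $|x| \geq 1$. Then
\begin{align}
E[v;B_{r}(y)] \leq 4rE[\phi] \quad \text{for all } y \in \BR^{3} \text{ and } r > 0. \label{morrey}
\end{align}
\end{lemma}
\begin{proof}
Let $\nu$ be the outward normal of $B^{3}$. The tensor \eqref{stress} is divergence-free, so every Lipschitz vector field $V$ satisfies
\begin{align}
\int_{B^{3}}\mathcal{S}_{ij}\,\p_{i}V^{j} = \int_{S^{2}}\mathcal{S}(V,\nu). \label{stressidentity}
\end{align}
The choice $V = x$ gives $\int_{B^{3}}|\nabla u|^{2} = \int_{S^{2}}(|\nabla\phi|^{2} - |\p_{\nu}u|^{2})$. Hence $\int_{S^{2}}|\p_{\nu}u|^{2} \leq 2E[\phi]$, and so
\begin{align}
\int_{S^{2}}|\nabla u|^{2} \leq 4E[\phi].
\end{align}

Now take $V = (x - y)/\max\{r,|x - y|\}$. Inside $B_{r}(y)$, the integrand on the left of \eqref{stressidentity} is $r^{-1}|\nabla u|^{2}$. Outside $B_{r}(y)$, it is $2|x - y|^{-1}|du(V)|^{2}$, which is nonnegative. The eigenvalues of $\mathcal{S}$ lie between $-|\nabla u|^{2}$ and $|\nabla u|^{2}$, and $|V| \leq 1$. Therefore,
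\begin{align}
\frac{1}{r}\int_{B^{3} \cap B_{r}(y)}|\nabla u|^{2} \leq \int_{S^{2}}|\nabla u|^{2} \leq 4E[\phi].
\end{align}
So the part of $B_{r}(y)$ inside $B^{3}$ contributes at most $2rE[\phi]$ to \eqref{morrey}. The rest lies in a spherical shell centered at the origin with thickness at most $2r$. The cone map of $\phi$ has energy at most $2rE[\phi]$ on such a shell.
\end{proof}

\begin{proposition}\label{obstructionprop}
Let $\phi : S^{2} \to N$ be smooth, and let $\omega$ be a smooth two-form on $N$. Suppose that
\begin{align}
\dist\left(\int_{S^{2}}\psi^{*}\omega,\BZ\right) < \frac{1}{4} \label{gaphypothesis}
\end{align}
for every Lipschitz map $\psi : S^{2} \to N$ with $\Area(\psi) \leq 72E[\phi]$. If $|\int_{S^{2}}\phi^{*}\omega| \geq \frac{1}{4}$, then $\phi$ has no smooth harmonic extension to $\overline{B}{}^{3}$.
\end{proposition}
\begin{proof}
Suppose that such an extension exists, and let $v$ be as in Lemma \ref{morreylemma}. For a closed rectangular box $R \subseteq \BR^{3}$, define
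\begin{align}
Q(R) = \int_{\p R}v^{*}\omega.
\end{align}
Call $R$ \emph{good} if the restriction of $v$ to each of its six faces has area at most $12E[\phi]$. The boundary of a box is bi-Lipschitz equivalent to $S^{2}$, so \eqref{gaphypothesis} shows that
\begin{align}
R \text{ is good and } |Q(R)| \geq \tfrac{1}{4} \quad \Longrightarrow \quad |Q(R)| > \tfrac{3}{4}. \label{gap}
\end{align}

On the boundary of $R_{0} = [-2,2]^{3}$, the map $v$ is a reparametrization of $\phi$. Hence $R_{0}$ is good and $Q(R_{0}) = \int\phi^{*}\omega$. By \eqref{gap}, $|Q(R_{0})| > \frac{3}{4}$.

Let $R$ be any good box with $|Q(R)| > \frac{3}{4}$, and let $L$ be the length of a longest edge. Then $R$ lies in a ball of radius $L$, so $E[v;R] \leq 4LE[\phi]$. By Fubini's theorem, some plane perpendicular to this edge, and meeting its middle third, cuts $R$ in a rectangle on which $v$ has energy at most $12E[\phi]$. This plane divides $R$ into boxes $R'$ and $R''$. Each of their faces is either the new rectangle or part of a face of $R$, so both boxes are good. Since $Q(R) = Q(R') + Q(R'')$, one of them has $|Q| > \frac{3}{8}$. By \eqref{gap}, it has $|Q| > \frac{3}{4}$.

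Repeating this, we obtain nested boxes $R_{k}$ with $|Q(R_{k})| > \frac{3}{4}$. Every three steps reduce the longest edge to at most $\frac{2}{3}$ of its length, so the diameters tend to zero. Since $v$ is Lipschitz, $Q(R_{k}) \to 0$. This is a contradiction.
\end{proof}

\section{Proof of the Main Theorem}
\begin{proof}[Proof of Theorems \ref{mainthm} and \ref{homogeneousthm}]
Let $N$ be as in Section \ref{constructionsection}, and let $C_{0}$ be the constant in Lemma \ref{boundarylemma}. Apply Proposition \ref{quantprop} with $\Lambda = 864C_{0}$ to obtain $\delta$ and $\lambda_{0}$. Set $g = g_{\delta,\lambda_{0}}$ and $\phi = \phi_{\delta}$.

Let $g'$ be a smooth metric with $\frac{1}{2}g \leq g' \leq 2g$. Let $\phi' : S^{2} \to N$ be a smooth map such that
\begin{align}
E_{g}[\phi'] < 3C_{0}\delta \qquad \text{and} \qquad \left|\int_{S^{2}}(\phi')^{*}\omega\right| > \frac{1}{2}.
\end{align}
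These conditions hold for $\phi$, and they are open in $W^{1,2}$. If a Lipschitz map $\psi : S^{2} \to N$ satisfies $\Area_{g'}(\psi) \leq 72E_{g'}[\phi']$, then
\begin{align}
\Area_{g}(\psi) \leq 2 \cdot 72 \cdot 2 \cdot 3C_{0}\delta = \Lambda\delta.
\end{align}
Proposition \ref{quantprop} therefore verifies the hypothesis of Proposition \ref{obstructionprop} for $\phi'$ and $(N,g')$. We conclude that $\phi'$ has no smooth harmonic extension, which is (i).

By Theorem \ref{SUthm}, a minimizer $u$ with boundary value $\phi'$ exists, and a minimizer without interior singular points would be smooth on $\overline{B}{}^{3}$. This proves (ii). The map $(x,y) \mapsto u(x)$ is minimizing on $B^{m} \subseteq B^{3} \times \BR^{m - 3}$. Its singular set is a nonempty finite union of $(m - 3)$-dimensional disks, which proves (iii).

For Theorem \ref{mainthm}, take $N = G$ with the action by right translations, and let $g_{0}$ be bi-invariant. Then $g$ is left-invariant.

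For Theorem \ref{homogeneousthm}, let $N$ be the Stiefel manifold of orthonormal three-frames in $\BC^{d}$, with the metric $g_{0}$ induced from the space of $d \times 3$ matrices. The group $G = \SU(3)$ acts freely and isometrically on the right. This action commutes with the transitive isometric left action of $\operatorname{U}(d)$, so $g$ is homogeneous. The manifold $N$ is $(2d - 6)$-connected, and $d$ may be taken as large as we like.
\end{proof}

\begin{remark}
A tangent map of $u$ at a singular point is a nonconstant minimizing cone map $\BR^{3} \to N$. The proof does not identify this map. It also gives no explicit values for $\delta$ and $\lambda_{0}$, since Proposition \ref{quantprop} is proved by compactness.
\end{remark}

\section{Examples of Singular Stable Stationary Harmonic Maps}
It remains to prove Theorem \ref{bergerthm}. For $0 < \eps < 1$, put $k = 1 - \eps^{2}$. The Berger metric is
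\begin{align}
g_{\eps} = g_{S^{3}} - k\,\eta \otimes \eta, \qquad \eta = \operatorname{Im}(\bar{z}_{1}\,dz_{1} + \bar{z}_{2}\,dz_{2}).
\end{align}
It is invariant under $\operatorname{U}(2)$ and under complex conjugation. Let $\phi$ be the restriction of \eqref{bergermap} to $S^{2}$. This is a diffeomorphism onto the sphere $\Sigma = \{\operatorname{Im}z_{2} = 0\}$.

We use the coordinates $x_{1} + ix_{2} = e^{i\vartheta}\sech t$ and $x_{3} = \tanh t$ on $S^{2}$, and we abbreviate
\begin{align}
s = \sech t, \qquad D = 1 + \eps^{2}\sinh^{2}t, \qquad f = \frac{\eps\cosh t}{D}.
\end{align}
The round metric is $s^{2}(dt^{2} + d\vartheta^{2})$, and $\phi = D^{-1/2}(e^{i\vartheta},\eps\sinh t)$. We have $\phi^{*}\eta = D^{-1}d\vartheta$, and therefore
\begin{align}
\phi^{*}g_{\eps} = f^{2}dt^{2} + \left(\frac{1}{D} - \frac{k}{D^{2}}\right)d\vartheta^{2} = f^{2}(dt^{2} + d\vartheta^{2}).
\end{align}
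So $\phi$ is conformal. Each point of $\Sigma$ is fixed by one of the isometries $(z_{1},z_{2}) \mapsto (e^{2i\vartheta_{0}}\bar{z}_{1},\bar{z}_{2})$, and these preserve $\Sigma$ and exchange its two sides. Hence $\Sigma$ is minimal and $\phi$ is harmonic. The energy density of $\phi$ is even in $t$ and independent of $\vartheta$, so the cone map is stationary by Proposition \ref{coneprop}.

For the second variation of area of $\Sigma$, see Torralbo and Urbano \cite{TU12}. We rederive below the formula that we need. As an area functional computation it does not depend on $\eps$, so the stability of the cone must come from the difference between energy and area.

\begin{proposition}\label{bergerprop}
If $\eps$ is sufficiently small, then $\phi$ satisfies \eqref{conestab}.
\end{proposition}
\begin{proof}
Let $X$ be a vector field along $\phi$, and let $c = g_{\eps}(X,\nu)$, where $\nu$ is the unit normal of $\Sigma$ pointing towards $\operatorname{Im}z_{2} > 0$. Let $h$ be the first variation of the pulled-back metric in the direction $X$. For a map with pulled-back metric $\gamma$, the difference between the integrands of energy and area is
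\begin{align}
\frac{1}{2}\operatorname{tr}\gamma - \sqrt{\det\gamma} = \frac{\frac{1}{4}(\gamma_{tt} - \gamma_{\vartheta\vartheta})^{2} + \gamma_{t\vartheta}^{2}}{\frac{1}{2}\operatorname{tr}\gamma + \sqrt{\det\gamma}}.
\end{align}
Differentiating twice at the conformal map $\phi$, as in \cite{EM08}, we obtain
\begin{align}
I^{\phi}(X) \geq \int_{S^{2}}(|\nabla c|^{2} - qc^{2}) + \iint\frac{h_{t\vartheta}^{2}}{f^{2}}\,dt\,d\vartheta. \label{energyarea}
\end{align}
The first term is the second variation of area, written in the round metric, and $q$ is a smooth function.

We can identify both terms using the Killing field $K = (0,iz_{2})$. Along $\Sigma$,
\begin{align}
|d\operatorname{Im}z_{2}|_{g_{\eps}}^{2} = 1 + (\eps^{-2} - 1)z_{2}^{2} = \frac{\cosh^{2}t}{D}, \qquad g_{\eps}(K,\p_{\vartheta}\phi) = -\frac{k\eps^{2}\sinh^{2}t}{D^{2}},
\end{align}
and $g_{\eps}(K,\p_{t}\phi) = 0$. It follows that
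\begin{align}
K = \eps\tanh t\;\nu - k\tanh^{2}t\;\p_{\vartheta}\phi. \label{killing}
\end{align}
The normal component $\eps x_{3}$ of $K$ is a Jacobi field for the area. Thus $\Delta x_{3} + qx_{3} = 0$, which gives $q = 2$.

The map $\phi$ is equivariant under rotation in $\vartheta$. We may therefore split $X$ into its average under rotations and a remainder, and the two parts are orthogonal for both $I^{\phi}$ and the $L^{2}$ inner product. The normal component of the remainder has mean zero. Since the first nonzero eigenvalue of $S^{2}$ is $2$, \eqref{energyarea} shows that $I^{\phi}$ is nonnegative on the remainder. So we may assume that
\begin{align}
X = a(t)\,\p_{t}\phi - \frac{k}{\eps}b(t)\,\p_{\vartheta}\phi + c(t)\,\nu.
\end{align}
If $A$ is the second fundamental form of $\Sigma$, then $h_{t\vartheta} = -\frac{k}{\eps}f^{2}b' - 2cA_{t\vartheta}$. This vanishes for the Killing field \eqref{killing}, for which $b = \eps\tanh^{2}t$ and $c = \eps\tanh t$. Hence $A_{t\vartheta} = -\frac{k}{\eps}f^{2}s^{2}$, and in general
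\begin{align}
h_{t\vartheta} = -\frac{k}{\eps}f^{2}(b' - 2s^{2}c).
\end{align}
Also, $s^{2}|X|^{2} \geq s^{2}c^{2} + k^{2}D^{-2}b^{2}$. Substituting into \eqref{energyarea}, we find
\begin{align}
\frac{1}{2\pi}\left(I^{\phi}(X) + \frac{1}{4}\int_{S^{2}}|X|^{2}\right) \geq \int_{\BR}\left(c'^{2} - \frac{7}{4}s^{2}c^{2}\right)dt + k^{2}J, \label{reducedform}
\end{align}
where
\begin{align}
J = \int_{\BR}\frac{1}{D^{2}}\left(\frac{(b' - 2s^{2}c)^{2}}{s^{2}} + \frac{b^{2}}{4}\right)dt.
\end{align}

Write $\|c\|^{2} = \int s^{2}c^{2}\,dt$, and note that $\int s^{2}\,dt = 2$. Decompose $c = \bar{c} + c^{\perp}$, where $\bar{c} = \frac{1}{2}\int s^{2}c\,dt$, so that $\|c\|^{2} = 2\bar{c}^{2} + \|c^{\perp}\|^{2}$. The Poincar\'e inequality on $S^{2}$ gives
\begin{align}
\int_{\BR}\left(c'^{2} - \frac{7}{4}s^{2}c^{2}\right)dt \geq \frac{1}{4}\|c^{\perp}\|^{2} - \frac{7}{2}\bar{c}^{2}. \label{poincarepart}
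\end{align}

To bound $J$ from below, fix a smooth compactly supported function $w : \BR \to [0,1]$, independent of $\eps$, with
\begin{align}
\|1 - w\| \leq \frac{1}{4}, \qquad \int_{\BR}w'^{2}\,dt \leq \frac{1}{8}.
\end{align}
Integration by parts gives $2\int s^{2}cw\,dt = \int\big(w(2s^{2}c - b') - w'b\big)\,dt$. By the Cauchy--Schwarz inequality,
\begin{align}
4\left(\int_{\BR}s^{2}cw\,dt\right)^{2} \leq J\int_{\BR}D^{2}(s^{2}w^{2} + 4w'^{2})\,dt.
\end{align}
As $\eps \to 0$, we have $k \to 1$, and $D \to 1$ uniformly on the support of $w$. Since $\int(s^{2}w^{2} + 4w'^{2})\,dt \leq \frac{5}{2}$, the last integral is at most $3k^{2}$ for small $\eps$. Furthermore, $\int s^{2}cw\,dt = 2\bar{c} - e$ with $|e| \leq \frac{1}{4}\|c\|$. Using $(2\bar{c} - e)^{2} \geq 3\bar{c}^{2} - 3e^{2}$, we conclude that
\begin{align}
k^{2}J \geq \frac{4}{3}(2\bar{c} - e)^{2} \geq 4\bar{c}^{2} - \frac{1}{4}\|c\|^{2} = \frac{7}{2}\bar{c}^{2} - \frac{1}{4}\|c^{\perp}\|^{2}.
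\end{align}
Together with \eqref{poincarepart}, this shows that the right side of \eqref{reducedform} is nonnegative.
\end{proof}

\begin{proof}[Proof of Theorem \ref{bergerthm}]
The first statement follows from Propositions \ref{coneprop} and \ref{bergerprop}. Fix an $\eps$ for which it holds, and identify $S^{3}$ with $\SU(2)$ so that $g_{\eps}$ is left-invariant.

Let $G$ be a compact Lie group with nonabelian Lie algebra. There is a homomorphism $\rho : \SU(2) \to G$ whose differential is an isomorphism onto a subalgebra $\fk \subseteq \fg$. Fix an $\Ad$-invariant inner product $\langle\cdot,\cdot\rangle$ on $\fg$. Let $g$ be the left-invariant metric that equals $g_{\eps}$ on $\fk$, equals $\lambda\langle\cdot,\cdot\rangle$ on $\fk^{\perp}$, and makes these two spaces orthogonal. We will show that $u = \rho \circ \phi$ is harmonic and satisfies \eqref{conestab} when $\lambda$ is large.

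Every vector field along $u$ has the form $X = Vu$ for a map $V : S^{2} \to \fg$. Put $\alpha = u^{-1}du$ and $u_{\sigma} = \exp(\sigma V)u$. Then
\begin{align}
u_{\sigma}^{-1}du_{\sigma} = \alpha + \Ad(u^{-1})\left(\sigma\,dV - \frac{\sigma^{2}}{2}[V,dV]\right) + O(\sigma^{3}).
\end{align}
Define a $\fg$-valued one-form $j$ by $\langle j,A\rangle = g(\alpha,\Ad(u^{-1})A)$ for $A \in \fg$. Since $\Ad(u)$ preserves $\fk$ and $\fk^{\perp}$, this form takes values in $\fk$ and does not depend on $\lambda$. The first variation of the energy is $\int\langle j,dV\rangle$. It vanishes when $V$ has values in $\fk$ because $\phi$ is harmonic, and it vanishes trivially when $V$ has values in $\fk^{\perp}$. Thus $u$ is harmonic and $d^{*}j = 0$. The second variation is
\begin{align}
I^{u}(X) = \int_{S^{2}}|\Ad(u^{-1})dV|_{g}^{2} - \langle j,[V,dV]\rangle.
\end{align}

Split $V = V_{\fk} + V_{\perp}$, and let $X_{\fk}$ be the vector field along $\phi$ corresponding to $V_{\fk}$. The mixed terms vanish because $[\fk,\fk^{\perp}] \subseteq \fk^{\perp}$. Since $d^{*}j = 0$, we may subtract the mean $\overline{V}_{\perp}$ in the remaining bracket. This gives
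\begin{align}
I^{u}(X) &= I^{\phi}(X_{\fk}) + \int_{S^{2}}\lambda|dV_{\perp}|^{2} - \langle j,[V_{\perp} - \overline{V}_{\perp},dV_{\perp}]\rangle \\
&\geq I^{\phi}(X_{\fk}) + (\lambda - C)\int_{S^{2}}|dV_{\perp}|^{2},
\end{align}
where we used the Poincar\'e inequality and $C$ does not depend on $\lambda$. Take $\lambda \geq C$. Since $|X|_{g} \geq |X_{\fk}|$, the inequality \eqref{conestab} for $u$ follows from the one for $\phi$.

The maps $u$ and $\phi$ have the same energy density, so the cone map of $u$ is stable and stationary by Proposition \ref{coneprop}. It is nonconstant, hence singular at the origin. Adding $m - 3$ Euclidean variables gives a stable stationary harmonic map with singular set $\{0\} \times \BR^{m - 3}$.
\end{proof}

\end{document}
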